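\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\PP}{{\mathbf{P}}}
\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\CC}{{\mathbf{C}}}
\newcommand{\QQ}{{\mathbf{Q}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}
\title[The rank formula for elliptic threefolds]{A short proof of the
Hulek-Kloosterman formula for the Mordell-Weil rank of elliptic threefolds}
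\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulek and Kloosterman expressed the rank of an elliptic curve over
$\CC(z_1,z_2)$ through the Hodge classes in $H^4$ of a singular hypersurface in
weighted projective space, provided that this cohomology group is pure. We
prove their formula by applying one exact sequence twice, without modifying the
hypersurface or analysing its singularities. We then show that the purity
hypothesis always holds.
\end{abstract}
\subjclass{14J30 (primary); 14C30, 14J70, 32S35 (secondary)}
\maketitle

\section{Introduction}\label{secInt}

All varieties are defined over $\CC$. Let $\pi:X\to S$ be an elliptic threefold
with a section $\sigma_0$ over a rational surface. As in \cite{HK}, we exclude
once and for all the case that $X$ is birational to the product of an elliptic
curve and a rational surface. The rational sections of $\pi$ then form a
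finitely generated group $\MW(\pi)$.

A minimal Weierstrass equation for the generic fiber defines a hypersurface $Y$
of degree $6n$ in $\PP(2n,3n,1,1,1)$, called a minimal model of $X/S$. It may
have non-isolated singularities. The main theorem of Hulek and Kloosterman
reads off the Mordell-Weil rank from the cohomology of $Y$:

\begin{theorem}[{\cite[Theorem 1.1]{HK}}]\label{thmMain}
Let $Y\subset\PP(2n,3n,1,1,1)$ be a minimal model of an elliptic threefold
$\pi:X\to S$ with $S$ rational. If $H^4(Y,\QQ)$ is pure of weight $4$, then
\[ \rank\MW(\pi)=\rank\left(H^{2,2}(H^4(Y,\CC))\cap H^4(Y,\ZZ)\right)-1.\]
\end{theorem}

The proof in \cite{HK} passes from $Y$ to a smooth flat model by a variant of
Miranda's algorithm \cite{MirThree}. It follows the Hodge classes, the fibral
divisors and the Picard number of the base through every base change, blow-up
and contraction, and ends with the Shioda-Tate-Wazir formula.

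We compare $Y$ directly with the given threefold $X$. The two have a dense open
subset $U$ in common. In either of them, the classes in $H^4$ that vanish on
the complement of $U$ form the weight $4$ quotient of $H^4_c(U,\QQ)$. On $Y$
these are the primitive classes. On $X$ they are the classes orthogonal to the
span $T$ of the zero section and the fibral divisors. Thus
\[ H^4(Y,\QQ)_{\prim}\cong \Gr^W_4H^4_c(U,\QQ)\cong T^\perp\subset H^4(X,\QQ).\]
By the Lefschetz $(1,1)$ theorem on $X$, the Hodge classes in $T^\perp$ are the
linear forms on $\MW(\pi)\otimes\QQ$, and the formula follows.

Hulek and Kloosterman prove the purity hypothesis for a large class of
singularities \cite[Theorem 1.3]{HK}, and remark that they know no example in
which it fails. A separate argument shows that there is none:

\begin{theorem}\label{thmPure}
For every minimal model $Y$ of $X/S$ the group $H^4(Y,\QQ)$ is pure of weight
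$4$, and $H^5(Y,\QQ)\cong H^5(X,\QQ)$.
\end{theorem}

This also recovers the statement on $H^5$ that accompanies the rank formula in
\cite[Theorem 4.3]{HK}. Together with the isomorphism above it gives

\begin{corollary}\label{corDefect}
The formula of Theorem~\ref{thmMain} holds for every minimal model $Y$.
Moreover, $\rank\MW(\pi)=h^4(Y)-1$ if and only if $h^{2,0}(X)=0$.
\end{corollary}

We do not revisit the second part of \cite{HK}, which is a method for computing
$H^4(Y,\CC)$ from Jacobian rings.

Our ingredients are known. The description of $\MW(\pi)$ as a quotient of
$\Pic(X)$ is the idea behind the Shioda-Tate-Wazir formula \cite{Shi,Waz}.
Kloosterman \cite[Section 2]{Klo} works directly on a singular Weierstrass
model, using the irreducibility of its fibers, and embeds the Mordell-Weil
group modulo torsion in its $\ell$-adic cohomology. This gives an upper bound
for the rank. The closest general result is the Lefschetz $(1,1)$ theorem for
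Weil divisors, due to Jannsen \cite[Theorem 7.9]{Jan} and developed by
Park-Popa \cite[Theorem 2.1]{PP} and Jung-Saito \cite[Section 2]{JS}. Our
Lemma~\ref{lemOpen} is a standard consequence of Deligne's theory. Jung and
Saito use the same weight argument, together with semisimplicity, to compare a
variety with a resolution.

One could also derive Theorem~\ref{thmMain} from these results on Weil
divisors. That route goes through a resolution of $Y$, the class group of $Y$,
and a comparison of homological and algebraic equivalence on $Y$. The proof
below needs none of these steps and uses no result from the papers just
mentioned. Its point is to remove so much from $X$ and $Y$ that no morphism
between them is required.

In Section~\ref{secSetup} we fix notation and list the classical facts we use.
Section~\ref{secCompare} contains the whole proof of Theorem~\ref{thmMain}.
Theorem~\ref{thmPure} and Corollary~\ref{corDefect} are proved in
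Section~\ref{secPure}.

\section{Set-up}\label{secSetup}

\begin{definition}
By an \emph{elliptic threefold} we mean a flat morphism $\pi:X\to S$ from a
smooth projective threefold to a smooth projective surface, with generic fiber
of genus one, together with a section $\sigma_0$. A prime divisor on $X$ is
\emph{fibral} if it does not dominate $S$.
\end{definition}

Since $S$ is rational we can write $K:=\CC(S)=\CC(z_1,z_2)$. The generic fiber
is an elliptic curve $E/K$ with origin $O$ given by $\sigma_0$, and
$\MW(\pi)=E(K)$. Choose an equation $y^2=x^3+f_1x+f_2$ for $E\setminus\{O\}$
with $f_1,f_2\in\CC[z_1,z_2]$, such that no non-constant polynomial $g$
satisfies both $g^4\mid f_1$ and $g^6\mid f_2$. Let $n$ be the least integer
with $\deg f_1\leq 4n$ and $\deg f_2\leq 6n$. Since products are excluded, $E$
is not defined over $\CC$, and so $n\geq1$. Homogenize $f_1,f_2$ to forms
$P,Q\in\CC[z_0,z_1,z_2]$ of degrees $4n$ and $6n$. The \emph{minimal model} is
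\[ Y=\{y^2=x^3+Px+Q\}\subset\PP:=\PP(2n,3n,1,1,1).\]

From now on cohomology has rational coefficients. For a Hodge structure $H$ of
weight $4$ we write $\Hdg(H)=H\cap H^{2,2}$. The right hand side in
Theorem~\ref{thmMain} is then $\dim\Hdg(H^4(Y))-1$.

All weights of $\PP$ divide $6n$, so $\cO_Y(6n)$ is an ample line bundle. Let
$h\in H^2(Y)$ be its first Chern class and set
\[ H^4(Y)_{\prim}=\Big\{\alpha\in H^4(Y)\colon \int_Y\alpha\cup h=0\Big\}.\]
Let $T\subset H^2(X)$ be spanned by the classes of $\sigma_0(S)$ and of all
fibral divisors, and let $T^\perp\subset H^4(X)$ be its annihilator under the
cup product.

We use the following three facts.
\begin{enumerate}
\item[(A)] (Deligne \cite{Del}; see \cite[Chapter 5]{PS}.) If $D$ is a closed
algebraic subset of a projective variety $V$ and $U=V\setminus D$, then
\[ H^{k-1}(D)\to H^k_c(U)\to H^k(V)\to H^k(D)\]
is an exact sequence of mixed Hodge structures. The structure on $H^k_c(U)$
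depends only on $U$. The group $H^j$ of a projective algebraic set has weights
at most $j$.
\item[(B)] (Hodge, Lefschetz; see \cite[Chapters 7 and 11]{Voi}.) Each $H^k(X)$
is a pure Hodge structure of weight $k$, which is polarizable and hence
semisimple. The classes of type $(1,1)$ in $H^2(X)$ form the space
$\NS(X)\otimes\QQ$. Here $\NS(X)=\Pic(X)/\Pic^0(X)$, and $\Pic^0(X)$ is a
complex torus.
\item[(C)] (Lang-N\'eron \cite{LN}; see \cite[Section 2]{Con}.) If an elliptic
curve $E/K$ is not obtained by base change from $\CC$, then $E(K)$ is finitely
generated.
\end{enumerate}

\section{Comparing the cohomology of $X$ and $Y$}\label{secCompare}

\begin{lemma}\label{lemOpen}
Let $U$ be a Zariski open subset of a projective variety $V$. If $H^k(V)$ is
pure of weight $k$, then there is an isomorphism of Hodge structures
\[ \Gr^W_kH^k_c(U)\cong\ker\left(H^k(V)\to H^k(V\setminus U)\right).\]
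\end{lemma}

\begin{proof}
By (A) the group $H^k_c(U)$ maps onto the right hand side, which is pure of
weight $k$, and the kernel of this map has weights at most $k-1$.
\end{proof}

Suppose that $V$ is a threefold and $U$ is dense. Then $H_4(V\setminus U)$ is
spanned by the fundamental classes of the two-dimensional components of
$V\setminus U$. For $k=4$ the kernel in the lemma therefore consists of the
classes with integral zero over each of these components.

\begin{proposition}\label{prpCompare}
If $H^4(Y)$ is pure of weight $4$, then $H^4(Y)_{\prim}$ and $T^\perp$ are
isomorphic Hodge structures.
\end{proposition}

\begin{proof}
The families $X\setminus\sigma_0(S)\to S$ and $Y\cap\{z_0\neq0\}\to\CC^2$ have
the same generic fiber $E\setminus\{O\}$. Hence they are isomorphic over some
common dense Zariski open subset $B$ of $S$ and $\CC^2$. Choose finitely many
fibral divisors which, together with $\sigma_0(S)$, span $T$. Shrink $B$ so
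that it misses their images and is the complement of a curve $C\subset\PP^2$.
Let $U$ be the total space of the family over $B$. It is open in both $X$ and
$Y$, and we apply Lemma~\ref{lemOpen} to each.

The components of $X\setminus U$ of dimension two are $\sigma_0(S)$ and some
fibral divisors, including the chosen ones. They span $T$, so
\[ \Gr^W_4H^4_c(U)\cong T^\perp.\]

The set $Y\setminus U$ is the union of the surfaces $D_g=Y\cap\{g=0\}$, where
$g$ runs through the irreducible forms defining the components of $C$. Each
$D_g$ is irreducible. Indeed, its homogeneous coordinate ring is
\[ R[x,y]/(y^2-x^3-Px-Q),\qquad R=\CC[z_0,z_1,z_2]/(g),\]
and this is a domain because a monic cubic in $x$ is not a square in the
fraction field of $R[x]$. The section $g^{6n}$ of $\cO_Y(6n)^{\otimes\deg g}$
therefore cuts out the cycle $e_gD_g$ for some $e_g>0$, and
\[ e_g\int_{D_g}\alpha=\deg(g)\int_Y\alpha\cup h
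   \qquad\mbox{for all }\alpha\in H^4(Y).\]
So the classes vanishing on $Y\setminus U$ are exactly the primitive ones, and
\[ \Gr^W_4H^4_c(U)\cong H^4(Y)_{\prim}.\qedhere\]
\end{proof}

The remaining step takes place on the smooth threefold $X$.

\begin{lemma}\label{lemMW}
We have $\Hdg(T^\perp)\cong\Hom(\MW(\pi),\QQ)$.
\end{lemma}

\begin{proof}
Restriction to the generic fiber gives a homomorphism
\[ \Pic(X)\to\Pic(E)/\ZZ[O]\cong E(K)=\MW(\pi).\]
It is surjective, since a point of $E$ is the restriction of its closure. Its
kernel is generated by $\sigma_0(S)$ and the fibral divisors: if
$D|_E=mO+\divi_E(f)$, then all components of $D-m\sigma_0(S)-\divi_X(f)$ are
fibral. The kernel contains $\Pic^0(X)$, because $\Pic^0(X)$ is divisible and
$\MW(\pi)$ is finitely generated by (C). With $N=\NS(X)\otimes\QQ$ we obtain
\[ N/T\cong\MW(\pi)\otimes\QQ.\]

Poincar\'e duality identifies $\Hdg(H^4(X))$ with the space of morphisms of
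Hodge structures $H^2(X)\to\QQ(-1)$. By (B), $H^2(X)$ is the direct sum of $N$
and of simple Hodge structures not isomorphic to $\QQ(-1)$. Such a morphism is
zero on the latter summands and arbitrary on $N$. Hence the cup product gives
$\Hdg(H^4(X))\cong N^*$, and therefore $\Hdg(T^\perp)\cong(N/T)^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The class $h^2$ is of type $(2,2)$ and $\int_Yh^3>0$, so
$H^4(Y)=\QQ h^2\oplus H^4(Y)_{\prim}$ as Hodge structures. By
Proposition~\ref{prpCompare} and Lemma~\ref{lemMW},
\[ \dim\Hdg(H^4(Y))=1+\dim\Hdg(T^\perp)=1+\rank\MW(\pi).\qedhere\]
\end{proof}

\section{Purity of $H^4(Y)$}\label{secPure}

The minimality of the Weierstrass equation has played no role so far. We now
use it to show that $Y$ is a rational homology manifold along a general
hyperplane section. That such a property forces purity above the middle degree
is a known principle, usually obtained from intersection cohomology (cf.\
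\cite[Section 2]{JS}). We deduce it from the following standard results.
\begin{enumerate}
\item[(D)] (\cite[Section III.3]{MirSurf}.) A Weierstrass surface
$y^2=x^3+a(t)x+b(t)$ over a smooth curve, with $4a^3+27b^2\not\equiv0$, has
only rational double points if at every point $q$ of the curve $\ord_qa<4$ or
$\ord_qb<6$.
\item[(E)] (\cite[Part I, Section 1.11]{GM}.) Let $A$ be a closed Whitney
stratified subset of a manifold, and let $M$ be a submanifold transversal to
all strata. Then near each point of $A\cap M$ the space $A$ is homeomorphic to
the product of an open subset of $A\cap M$ and a ball.
\item[(F)] (\cite[Theorem 3.1.13]{Laz}.) An affine variety of dimension $d$ has
no cohomology in degrees greater than $d$.
\item[(G)] (\cite{Fuj}.) If $Z$ is a closed algebraic subset of a smooth
projective threefold $V$, then $H^k_Z(V)\cong H^{6-k}(Z)^*(-3)$ as mixed Hodge
structures. In particular $H^k_Z(V)$ has weights at least $k$.
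\end{enumerate}
Recall also that a variety with finite quotient singularities, such as a
surface with rational double points, is a rational homology manifold.

\begin{lemma}\label{lemRHM}
Let $\lambda\in\CC[z_0,z_1,z_2]$ be a general linear form. Then $Y$ is a
rational homology manifold in a neighborhood of $Z=Y\cap\{\lambda=0\}$.
\end{lemma}

\begin{proof}
The line $L=\{z_0=z_1=z_2=0\}$ meets $Y$ only in $o=(1:1:0:0:0)$. The affine
cone over $Y$ is smooth where $y\neq0$, so $Y$ has at worst finite quotient
singularities near $o$.

Fix an algebraic Whitney stratification of $Y\setminus\{o\}$ in the manifold
$\PP\setminus L$. The linear forms have no base point on $\PP\setminus L$, so
by Bertini's theorem $\{\lambda=0\}$ is transversal to all strata. By (E) it
suffices to show that $Z\setminus\{o\}$ has only rational double points.

Let $\ell\subset\PP^2$ be the line $\lambda=0$. Then $Z\setminus\{o\}$ is the
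Weierstrass surface over $\ell$ with coefficients $P|_\ell$ and $Q|_\ell$,
with its zero section removed. Its discriminant is non-zero because $\ell$ is
general. No irreducible form $g$ satisfies both $g^4\mid P$ and $g^6\mid Q$.
For $g=z_0$ this holds by the choice of $n$, and for the others by the choice
of $f_1$ and $f_2$. Let $\Gamma$ be the reduced curve defined by the product
of the non-zero forms among $P$ and $Q$. The line $\ell$ meets $\Gamma$
transversally in smooth points. At such a point the orders of $P|_\ell$ and
$Q|_\ell$ equal the orders of $P$ and $Q$ along the component of $\Gamma$
through it. At every other point of $\ell$ one of $P$ and $Q$ is non-zero.
Hence (D) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPure}]
Take $Z$ as in Lemma~\ref{lemRHM} and let $k\in\{4,5\}$. Poincar\'e-Lefschetz
duality in a neighborhood of $Z$ shows that
\[ H^k_Z(Y)\to H_{6-k}(Z),\qquad a\mapsto a\cap[Y],\]
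is bijective. Let $\rho:\tilde Y\to Y$ be any projective resolution. Since
$\rho_*(\rho^*a\cap[\tilde Y])=a\cap[Y]$, the morphism of mixed Hodge
structures
\[ \rho^*:H^k_Z(Y)\to H^k_{\rho^{-1}(Z)}(\tilde Y)\]
is injective. By (G) it follows that $H^k_Z(Y)$ has weights at least $k$.

The threefold $Y\setminus Z$ is affine, so $H^k(Y\setminus Z)=0$ by (F), and
$H^k_Z(Y)\to H^k(Y)$ is surjective. Thus $H^k(Y)$ has weights at least $k$. By
(A) it has weights at most $k$, so it is pure.

Finally, let $U$ be a common dense open subset of $X$ and $Y$. Both complements
have dimension at most two, hence vanishing $H^5$. Lemma~\ref{lemOpen} with
$k=5$ now gives $H^5(Y)\cong\Gr^W_5H^5_c(U)\cong H^5(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corDefect}]
The first statement follows from Theorems~\ref{thmMain} and~\ref{thmPure}. It
shows that $\rank\MW(\pi)=h^4(Y)-1$ exactly when $H^4(Y)$ is of type $(2,2)$.
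The quotients $H^4(Y)/H^4(Y)_{\prim}$ and $H^4(X)/T^\perp$ are of this type.
By Proposition~\ref{prpCompare}, $H^4(Y)$ is therefore of type $(2,2)$ if and
only if $H^4(X)$ is. By duality the latter means $h^{2,0}(X)=0$.
\end{proof}

\end{document}
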